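# The rationalization of the $K(n)$-local sphere via a Kummer tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthel, Schlank, Stapleton and Weinstein determined the rational homotopy groups of the $K(n)$-local sphere by showing that, up to bounded torsion, the Lubin–Tate ring has the same stabilizer cohomology as its subring of Witt vectors. We give a short proof of both results, at all heights and all primes. We keep their use of the isomorphism between the Lubin–Tate and Drinfeld towers, but need no integral $p$-adic Hodge theory, ramification theory, condensed mathematics or power operations. These are replaced by one calculation with roots of unity and by a Hecke operator.

## 1. Introduction

Chromatic homotopy theory assembles the $p$-local sphere from its localizations $L_{K(n)}S^0$. Their homotopy groups are known in full only at small heights. Work of Morava [Mor85] and Hopkins' chromatic splitting conjecture [Hov95] nevertheless predicted a uniform rational answer, which was established in [BSSW]. Fix a prime $p$ and a height $n\geq1$.

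**Theorem A.** *The graded ring $\mathbb Q\otimes\pi_*L_{K(n)}S^0$ is an exterior algebra $\Lambda_{\mathbb Q_p}(\zeta_1,\dots,\zeta_n)$ with $|\zeta_i|=1-2i$.*

This follows from a statement about formal groups. Put $d=n-1$ and $W=W(\overline{\mathbb F}_p)$. Let $A\cong W[\![u_1,\dots,u_d]\!]$ be the deformation ring of the Honda formal group $\mathcal F_0$ of height $n$ over $\overline{\mathbb F}_p$. The automorphism group of $\mathcal F_0$ is $\mathbb S_n=\mathcal O_D^\times$, where $D/\mathbb Q_p$ is the division algebra of invariant $1/n$. The stabilizer group $\mathbb G_n=\mathbb S_n\rtimes\operatorname{Gal}(\overline{\mathbb F}_p/\mathbb F_p)$ acts continuously on $A$.

**Theorem B.** *The maps $H^s(\mathbb G_n,W)\to H^s(\mathbb G_n,A)$ on continuous cohomology are split injective, and a single power of $p$ annihilates all of their cokernels.*

We follow the plan of [BSSW], which has three steps. One splits $W$ off $A$. One computes the cohomology of the sheaf $\mathcal O^+$ on Lubin–Tate space $X$ and on Drinfeld's space $\mathcal H$. Finally, one compares the answers through the two towers and counts dimensions.

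Most of the work in [BSSW] goes into the second step. It is deduced there from a general comparison theorem for semistable formal schemes. That theorem rests on the integral $p$-adic Hodge theory of [BMS18, ČK19] and on a refinement of Tate's theorem with bounds that are uniform in tame extensions. We prove directly the two cases that are needed. Let $F=W[1/p](\mu_{p^2})$, let $V$ be its ring of integers, and regard $X$ and $\mathcal H$ as spaces over $F$.

**Theorem C.** *Let $(Z,B)$ be either $(X,A\otimes_WV)$ or $(\mathcal H,V)$, and let $S$ be a profinite set. The natural map*
$$C(S,B)\oplus C(S,B)\,\varepsilon\longrightarrow H^*_v(Z\times S,\mathcal O^+),\qquad |\varepsilon|=1,$$
*has kernel and cokernel killed by a power of $p$ in each degree.*

Here $C(S,B)$ denotes continuous functions. The proof rests on three observations.

1. We need not compute the cohomology of smaller balls inside $X$. Extracting $p$-power roots of $1$ and of the functions $1+u_i$ gives a single perfectoid cover of all of $X$. Its bounded functions are obtained from those on $X$ by tensoring with a fixed Galois module $N$, whose cohomology can be read off from a basis.
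2. No explicit bounds are needed on $\mathcal H$. The module $N$ gives *some* bound on each standard affinoid, and there are only finitely many of these up to the action of $\mathrm{GL}_n(\mathbb Q_p)$.
3. Carrying the parameter $S$ along is enough to pass to continuous group cohomology, so cohomology groups never need a topology.

The first step also simplifies: the splitting is a limit of iterates of a Hecke operator.

The external results we use are Lubin–Tate theory, the Devinatz–Hopkins spectral sequence, Lazard's theorem, the basic properties of affinoid perfectoid spaces, the description of Deligne's formal model of $\mathcal H$, and the isomorphism of the two towers. The last of these remains the deep input. All of them predate [BSSW] and are also used there. We use no result of [BSSW] itself, and we do not recover its explicit constants or its general semistable comparison.

Besides the overall plan, the deduction of Theorem A and the final dimension count are taken from [BSSW]. The calculation with $N$ is a form of the classical ones of Tate [Tat67] and Faltings [Fal88], as used by Scholze [Sch13, §§5–6]. Related boundedness results for torsion in $\mathcal O^+$-cohomology appear in [Sha26]. The Hecke operator is Ando's [And95], and Stapleton [Sta16] proved that it lifts Frobenius; we include an algebraic proof. Rezk [Rez26] has refined the splitting of [BSSW] in a different direction. The coherent acyclicity of Deligne's model is due to Grosse-Klönne [GK05].

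**Outline of the document.** Section 2 constructs the splitting and reduces Theorem A to Theorem B. Section 3 states the arithmetic results that we cite. Section 4 computes the cohomology of $N$, and Section 5 turns this into a criterion for rigid spaces. Section 6 applies the criterion to $X$ and $\mathcal H$ and proves Theorem B.

**Conventions.** Group cohomology is always continuous. An abelian group is *negligible* if it is killed by a power of $p$. Negligible groups form a Serre class. An *isogeny* is a homomorphism with negligible kernel and cokernel; for graded groups this is required in each degree. We write $M[\varepsilon]=M\oplus M\varepsilon$ with $\varepsilon$ in degree $1$. The Frobenius of $W$ is $\sigma$, and $\mathfrak m$ is the maximal ideal of $A$.

## 2. Chromatic homotopy theory

### 2.1. A Hecke operator and the splitting of $W\to A$

By [LT66], local homomorphisms from $A$ to a complete noetherian local ring $R$ classify deformations of $\mathcal F_0$. A deformation consists of a formal group over $R$, an embedding of $\overline{\mathbb F}_p$ in the residue field, and an identification of the special fiber with the resulting base change of $\mathcal F_0$.

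**Lemma 2.1.1.** *There is a continuous, $\sigma$-semilinear, $\mathbb G_n$-equivariant map $T\colon A\to A$ with $T(1)=1$ and $T(a)\equiv a^p \pmod p$.*

*Proof.* Let $\mathcal F$ be the universal deformation, with coordinate $x$. The Weierstrass polynomial of its $p$-series is $xf(x)$, where $f$ has degree $p^n-1$ and $f(0)\in pA^\times$. The ring $A'=A[x]/(f)$ is local and finite free over $A$, and $A'/x=A/p$. Thus $A'$ is regular, and in particular a domain.

The $p$ multiples of the point $x\in\mathcal F(A')$ are distinct. The divisor $\mathcal C$ that they form is a subgroup scheme, since it is flat and is a subgroup over the fraction field. The quotient $\mathcal F/\mathcal C$ is a formal group over $A'$, compatibly with base change [Str97]. Modulo $x$, the subgroup $\mathcal C$ is the kernel of the relative Frobenius, so $\mathcal F/\mathcal C$ becomes the pullback of $\mathcal F$ along the $p$th power map of $A/p$. Hence $\mathcal F/\mathcal C$ is a deformation of $\mathcal F_0$, classified by a local homomorphism
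$$\psi\colon A\to A',\qquad \psi|_W=\sigma,\qquad \psi(a)\equiv a^p \pmod x.$$
The group $\mathbb G_n$ acts on the pair $(A,\mathcal F)$. It therefore acts on $A'$, which is the ring of functions on the divisor $\mathcal F[p]-[0]$, and it preserves $\mathcal C$. Since the relative Frobenius is natural, $\psi$ is equivariant. Set
$$T=(p^n-1)^{-1}\operatorname{Tr}_{A'/A}\circ\,\psi .$$

Only the congruence remains, and it suffices to show that $\operatorname{Tr}(xA')\subset pA$. Modulo $p$, the $p$-series is a power series in $x^p$, so $xf(x)$ is a polynomial in $x^p$. Every nonzero root of $f$ in an algebraic closure of $\operatorname{Frac}(A/p)$ thus has multiplicity divisible by $p$. For $b\in A[x]$, the reduction of $\operatorname{Tr}(xb)$ is the sum of $\xi\, b(\xi)$ over the roots $\xi$ of $f$, counted with multiplicity. This sum is zero. ∎

**Proposition 2.1.2.** *The inclusion $W\to A$ has a continuous, $W$-linear, $\mathbb G_n$-equivariant retraction. Thus $A=W\oplus A^c$ as topological $\mathbb G_n$-modules.*

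*Proof.* Fix $k$. We show by induction on $j$ that, for some $m$,
$$T^mA\subset W+\mathfrak m^k+p^jA.$$
The case $j=0$ is trivial. Suppose $m$ works for $j$. By continuity, choose $l$ with $T^m(\mathfrak m^{p^l})\subset\mathfrak m^k$. The congruence gives $T^lA\subset W+\mathfrak m^{p^l}+pA$, and applying $T^m$ shows that $m+l$ works for $j+1$.

Taking $j=k$, we find that $T^mA\subset W+\mathfrak m^k$ for all large $m$. Consequently $hT^m\to0$ uniformly, for every continuous additive map $h\colon A\to W$ that vanishes on $W$.

Let $\rho\colon A\to W$ set all $u_i$ to zero, and put $r_m=\sigma^{-m}\rho\, T^m$. Each $r_m$ is a continuous $W$-linear retraction. For $g\in\mathbb G_n$ we have
$$r_{m+1}-r_m=\sigma^{-m-1}(\rho T-\sigma\rho)T^m,\qquad r_mg-gr_m=\sigma^{-m}(\rho g-g\rho)T^m.$$
Both maps in parentheses vanish on $W$. So the $r_m$ converge uniformly, and their limit is equivariant. ∎

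### 2.2. The proof of Theorem A assuming Theorem B

Let $E_n$ be Morava $E$-theory, with $\pi_0E_n=A$. There is a strongly convergent multiplicative spectral sequence
$$H^s(\mathbb G_n,\pi_tE_n)\Longrightarrow\pi_{t-s}L_{K(n)}S^0$$
with a horizontal vanishing line on a finite page [DH04], [Rav92, Ch. 8]. (By Galois descent, the $E_2$-page is the same over $\overline{\mathbb F}_p$ as over $\mathbb F_{p^n}$.) Because of the vanishing line, it still converges after tensoring with $\mathbb Q$.

The groups $\pi_tE_n$ vanish for odd $t$. The central element $1+p\in\mathbb G_n$ acts on $\pi_{2j}E_n$ by the scalar $(1+p)^{\pm j}$, and central elements act trivially on cohomology. So rationally only $t=0$ contributes, and we obtain an isomorphism of graded rings
$$\mathbb Q\otimes\pi_{-*}L_{K(n)}S^0\cong H^*(\mathbb G_n,A)[1/p].$$
By Theorem B the right side is $H^*(\mathbb G_n,W)[1/p]$. Lemma 3.1.3 below identifies this with the required exterior algebra. ∎

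## 3. Arithmetic prerequisites

### 3.1. Continuous cohomology

A *complete module* is the limit $M=\varprojlim M_k$ of a sequence of surjections between discrete negligible modules. When a profinite group $G$ acts, we require the $M_k$ to be discrete $G$-modules. For profinite $S$, the module $C(S,M)=\varprojlim C(S,M_k)$ is again complete. Since the cochain complexes form a tower of surjections, there are exact sequences
$$0\to{\varprojlim}^1H^{s-1}(G,M_k)\to H^s(G,M)\to\varprojlim H^s(G,M_k)\to0.\tag{3.1.1}$$

Let $\phi\in\mathbb G_n$ be the Frobenius element. It acts on $\mathbb S_n$ through conjugation by an element of $D^\times$.

**Lemma 3.1.2.** *For a complete $\mathbb G_n$-module $M$ there is a long exact sequence*
$$\cdots\to H^{s-1}(\mathbb S_n,M)\to H^s(\mathbb G_n,M)\to H^s(\mathbb S_n,M)\xrightarrow{\phi-1}H^s(\mathbb S_n,M)\to\cdots.$$

*Proof.* First let $M$ be discrete. The complex $P^\bullet=C(\mathbb G_n^{\bullet+1},M)^{\mathbb S_n}$ computes $H^*(\mathbb S_n,M)$, and its terms are coinduced torsion $\widehat{\mathbb Z}$-modules. So $\phi-1$ is surjective on $P^\bullet$, and its kernel is the cochain complex of $\mathbb G_n$. In general, pass to the limit along the towers of surjections. ∎

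**Lemma 3.1.3** (Lazard)**.** *Let $G$ be $\mathbb S_n$ or $\mathrm{GL}_n(\mathbb Z_p)$, acting trivially on the coefficients.*

1. *Each $H^s(G,\mathbb Z_p)$ is finitely generated, and $H^s(G,R)=H^s(G,\mathbb Z_p)\otimes_{\mathbb Z_p}R$ for $R=W$ or $V$.*
2. *The ring $H^*(G,\mathbb Z_p)[1/p]$ is an exterior $\mathbb Q_p$-algebra on generators of degrees $1,3,\dots,2n-1$. So is $H^*(\mathbb G_n,W)[1/p]$.*

*Proof.* We use two theorems of [Laz65, Ch. V]. First, $\mathbb Z_p[\![G]\!]$ is noetherian. So $\mathbb Z_p$ has a resolution by finite free modules, which gives (1).

Second, there is a natural ring isomorphism $H^*(G,\mathbb Q_p)\cong H^*(\operatorname{Lie}G,\mathbb Q_p)^G$. The Lie algebra is a form of $\mathfrak{gl}_n$, so its cohomology is exterior on primitive classes of the stated degrees [Kos50]. The connected algebraic group $\mathrm{GL}_n$, respectively $D^\times$, acts trivially on this cohomology. This proves (2) for $G$.

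It also shows that $\phi$ acts as $1\otimes\sigma$ on $H^*(\mathbb S_n,\mathbb Q_p)\otimes W[1/p]$. Since $\sigma-1$ is surjective on $W$ with kernel $\mathbb Z_p$, Lemma 3.1.2 shows that restriction identifies $H^*(\mathbb G_n,W)[1/p]$ with $H^*(\mathbb S_n,\mathbb Q_p)$. ∎

### 3.2. Cohomology on the v-site

We work with sheaves on the v-site of perfectoid spaces over $F$, with the usual set-theoretic cutoff. Rigid spaces and profinite sets are identified with the sheaves that they define. Fix an injective resolution $\mathcal O^+\to\mathcal I$ by $\mathcal O^+$-modules. For a sheaf $Z$, write
$$H^*(Z)=H^*(\mathcal I(Z))=H^*_v(Z,\mathcal O^+).$$
We need the following facts from [Sch12, Theorem 6.3] and [SW20, Theorem 17.1.3].

**Theorem 3.2.1.** *Let $Z=\operatorname{Spa}(R,R^+)$ be affinoid perfectoid. Then $R^+$ is open and bounded in $R$, and rational subsets of $Z$ are affinoid perfectoid. For profinite $S$, the product $Z\times S$ is affinoid perfectoid, $H^0(Z\times S)=C(S,R^+)$, and $p$ kills $H^i(Z\times S)$ for $i>0$.*

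For a simplicial sheaf $Z_\bullet$, let $H^*(Z_\bullet)$ be the total cohomology of the double complex $\mathcal I(Z_\bullet)$. If $Z_\bullet$ is the Čech nerve of a surjection onto $Z$, then $H^*(Z_\bullet)=H^*(Z)$ by descent. An action of a profinite group $G$ on $Z$ defines a simplicial sheaf $Z\times G^\bullet$, which we denote by $Z/\!/G$. When $Z$ is a $G$-torsor over another sheaf, this is its Čech nerve.

### 3.3. The two towers

Let $X$ be the generic fiber of $\operatorname{Spf}(A\otimes_WV)$, an open unit polydisc of dimension $d$ over $F$. Let $\mathcal H$ be the complement of all $\mathbb Q_p$-rational hyperplanes in $\mathbb P^d_F$.

**Theorem 3.3.1** ([Dri76], [Fal02], [FGL08], [SW13, Theorem 7.2.3])**.** *There is a sheaf $Y$ over $F$ with commuting actions of $\mathbb S_n$ and $\mathrm{GL}_n(\mathbb Z_p)$, together with an $\mathbb S_n$-equivariant $\mathrm{GL}_n(\mathbb Z_p)$-torsor $Y\to X$ and a $\mathrm{GL}_n(\mathbb Z_p)$-equivariant $\mathbb S_n$-torsor $Y\to\mathcal H$.*

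Here $Y$ is the height zero part of the Lubin–Tate space at infinite level, base changed to $F$. Applying descent in each of the two directions of the bisimplicial sheaf $Y\times\mathbb S_n^\bullet\times\mathrm{GL}_n(\mathbb Z_p)^\bullet$ gives a $V$-linear isomorphism
$$H^*(X/\!/\mathbb S_n)\cong H^*(\mathcal H/\!/\mathrm{GL}_n(\mathbb Z_p)).\tag{3.3.2}$$

## 4. The Galois cohomology of the Kummer tower

### 4.1. Roots of unity

Put $V_\infty=V[\mu_{p^\infty}]$, and let $F_\infty$ be the completion of $F(\mu_{p^\infty})$, a perfectoid field. The group $\Gamma=\operatorname{Gal}(F(\mu_{p^\infty})/F)=1+p^2\mathbb Z_p$ is isomorphic to $\mathbb Z_p$, with generator $\gamma=1+p^2$. Let $\varepsilon\in H^1(\Gamma,\mathbb Z_p)$ be the homomorphism sending $\gamma$ to $1$.

Representatives of $\mu_{p^\infty}/\mu_{p^2}$ form a $V$-basis of $V_\infty$. Hence there is a $\Gamma$-stable decomposition
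$$V_\infty=V\oplus\bigoplus_{m\geq3}V_m,$$
where $V_m$ has a basis consisting of roots of unity of order exactly $p^m$.

**Lemma 4.1.1.** *For $m\geq3$ and $\lambda\in1+p^2\mathbb Z_p$, there is a $V$-linear endomorphism $h$ of $V_m$ with $h(\lambda\gamma-1)=(\lambda\gamma-1)h=p$.*

*Proof.* We have $(1+p^2)^{p^{m-3}}\equiv1+p^{m-1}\pmod{p^m}$. So $\gamma^{p^{m-3}}$ multiplies each basis vector by a primitive $p$th root of unity $\eta$. Thus $(\lambda\gamma)^{p^{m-3}}-1$ is diagonal, with entries $\lambda^{p^{m-3}}\eta-1$. These have valuation $v(p)/(p-1)$, so they divide $p$. It remains to note that $(\lambda\gamma)^{p^{m-3}}-1$ is the product of $\lambda\gamma-1$ with a polynomial in $\lambda\gamma$. ∎

### 4.2. The module $N$

Let $q=(q_1,\dots,q_d)$ be variables. The group $\Delta=\mathbb Z_p(1)^d\rtimes\Gamma$ acts in the usual way on
$$V_\infty[q^{\pm1/p^\infty}]=V[q^{\pm1}]\otimes_VN,\qquad N=\bigoplus_{a\in(\mathbb Z[1/p]\cap[0,1))^d}V_\infty\,q^a.$$
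The $V$-module $N$ is free, and it is a discrete $\Delta$-module. For a complete $V$-module $M$ with trivial $\Delta$-action, put $M\widehat\otimes N=\varprojlim(M_k\otimes_VN)$. We inflate $\varepsilon$ to $\Delta$.

**Proposition 4.2.1.** *The map $M[\varepsilon]\to H^*(\Delta,M\widehat\otimes N)$ is an isogeny.*

*Proof.* By (3.1.1), it suffices to treat discrete negligible $M$, with a bound independent of $M$. Split $N$ into the $\Delta$-stable summands $V$, $V_m$ for $m\geq3$, and $V_\infty q^a$ for $a\neq0$. For each summand $N'$, consider the Hochschild–Serre spectral sequence
$$H^i\big(\Gamma,H^j(\mathbb Z_p(1)^d,M\otimes N')\big)\Longrightarrow H^{i+j}(\Delta,M\otimes N'),$$
which is concentrated in $0\leq i\leq1$ and $0\leq j\leq d$.

If $N'=V_\infty q^a$ with $a\neq0$, then some element of the abelian group $\mathbb Z_p(1)^d$ acts as a primitive $p$th root of unity $\eta$. So every term is killed by $\eta-1$, and hence by $p$.

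On the other summands $\mathbb Z_p(1)^d$ acts trivially, and its $j$th cohomology is $\operatorname{Hom}(\bigwedge^j\mathbb Z_p(1)^d,M\otimes N')$. The terms in row $j$ are therefore sums of copies of the kernel and cokernel of $\lambda\gamma-1$ on $M\otimes N'$, where $\lambda=(1+p^2)^{-j}$. For $N'=V_m$, these are killed by $p$, by Lemma 4.1.1. For $N'=V$ and $1\leq j\leq d$, they are killed by the nonzero number $\lambda-1$.

What is left is the row $j=0$ for $N'=V$. This is $H^*(\Gamma,M)=M[\varepsilon]$, and it is a direct summand of the abutment because $\Gamma$ is a retract of $\Delta$. ∎

## 5. The cohomology of rigid-analytic spaces

### 5.1. Good pairs

The $\Gamma$-torsor $\operatorname{Spa}F_\infty\to\operatorname{Spa}F$ turns $\varepsilon$ into a class in $H^1(\operatorname{Spa}F)$. Choose a cocycle $e\in\mathcal I^1(\operatorname{Spa}F)$ representing it. For any sheaf $Z$, a homomorphism $M\to H^0(Z)$ extends to a map of complexes
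$$M[\varepsilon]\to\mathcal I(Z),\qquad f+g\varepsilon\mapsto f+ge,$$
where the source has zero differential. This construction is natural in $Z$ and $M$.

**Lemma 5.1.1.** *Let $Z_\bullet$ be a simplicial sheaf and $M^\bullet\to H^0(Z_\bullet)$ a map of cosimplicial groups. If $M^a[\varepsilon]\to H^*(Z_a)$ is an isogeny for every $a$, then so is $H^*(M^\bullet)[\varepsilon]\to H^*(Z_\bullet)$.*

*Proof.* The map $M^\bullet[\varepsilon]\to\mathcal I(Z_\bullet)$ of first quadrant double complexes is an isogeny on the $E_1$-page. ∎

Let $Z$ be a rigid space over $F$. Let $B$ be a complete $V$-algebra with a homomorphism $B\to\mathcal O^+(Z)$ that is continuous on every affinoid open. For profinite $S$, this induces $C(S,B)\to H^0(Z\times S)$, as one sees on affinoid perfectoid spaces over $Z$.

**Definition 5.1.2.** The pair $(Z,B)$ is *good* if $C(S,B)[\varepsilon]\to H^*(Z\times S)$ is an isogeny for every profinite set $S$.

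Theorem C says that two particular pairs are good. Applying Lemma 5.1.1 to the cochain complex $M^\bullet=C(G^\bullet,B)$ gives the following.

**Corollary 5.1.3.** *If a profinite group $G$ acts continuously and $V$-linearly on a good pair $(Z,B)$, then $H^*(G,B)[\varepsilon]\to H^*(Z/\!/G)$ is an isogeny.* ∎

### 5.2. Open subsets of the torus

Let $\mathbb T=\operatorname{Spa}F\langle q^{\pm1}\rangle$. The affinoid perfectoid space $\widetilde{\mathbb T}=\operatorname{Spa}F_\infty\langle q^{\pm1/p^\infty}\rangle$ is a $\Delta$-torsor over $\mathbb T$. For an open subset $Z\subset\mathbb T$, write $\widetilde Z$ for its preimage. Given $B$ as above, multiplication of functions defines a $\Delta$-equivariant map
$$\widetilde B:=B\widehat\otimes N\longrightarrow H^0(\widetilde Z).$$

**Lemma 5.2.1.** *Suppose that, for every profinite $S$, the map $C(S,\widetilde B)\to H^0(\widetilde Z\times S)$ is an isogeny and $H^i(\widetilde Z\times S)$ is negligible for $i>0$. Then $(Z,B)$ is good.*

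*Proof.* Descent along $\widetilde Z\times S\to Z\times S$ gives a spectral sequence
$$E_1^{a,b}=H^b(\widetilde Z\times S\times\Delta^a)\Longrightarrow H^{a+b}(Z\times S).$$
The terms with $b>0$ are negligible. The row $b=0$ receives an isogeny from the cochain complex of the $\Delta$-module $C(S,\widetilde B)=C(S,B)\widehat\otimes N$. So the edge map
$$H^*(\Delta,C(S,B)\widehat\otimes N)\to H^*(Z\times S)$$
is an isogeny. It is $C(S,B)$-linear, and it sends $\varepsilon$ to $\varepsilon$ by naturality. Now apply Proposition 4.2.1 with $M=C(S,B)$. ∎

**Proposition 5.2.2.** *Let $U\subset\mathbb T$ be a rational subset, and let $B\subset\mathcal O(U)$ be an open and bounded $V$-subalgebra. Then $(U,B)$ is good.*

*Proof.* The space $\widetilde U$ is a rational subset of $\widetilde{\mathbb T}$, so it is affinoid perfectoid. Rational localization commutes with base change, and a $V$-basis of $N$ is an orthonormal basis of $\mathcal O(\widetilde{\mathbb T})$ over $\mathcal O(\mathbb T)$. Therefore
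$$\mathcal O(\widetilde U)=\mathcal O(U)\,\widehat\otimes_{\mathcal O(\mathbb T)}\,\mathcal O(\widetilde{\mathbb T})=\widetilde B[1/p],$$
with $\widetilde B$ open and bounded. Since $\mathcal O^+(\widetilde U)$ is bounded, we have $p^c\mathcal O^+(\widetilde U)\subset\widetilde B\subset\mathcal O^+(\widetilde U)$ for some $c$. The hypotheses of Lemma 5.2.1 now follow from Theorem 3.2.1. ∎

## 6. Proof of Theorem B

If $n=1$, then $A=W$ and $X=\mathcal H=\mathbb T$ is a point, so Theorem B is trivial and Theorem C is Proposition 5.2.2. We assume $n\geq2$.

### 6.1. The open ball

**Proposition 6.1.1.** *The pair $(X,B)$ is good, where $B=A\otimes_WV=V[\![u_1,\dots,u_d]\!]$ carries the $(p,u)$-adic topology.*

*Proof.* Embed $X$ in $\mathbb T$ by $q_i=1+u_i$. We check the hypotheses of Lemma 5.2.1. The embedding need not respect the action of $\mathbb S_n$, since the map in Definition 5.1.2 does not depend on it.

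The ring $\widetilde B$ is the $(p,u)$-adic completion of $V_\infty[q^{1/p^\infty}]$, and $\widetilde X$ is its generic fiber. We make the standard change of coordinates (compare [SW13, Proposition 3.1.3])
$$t_i^{1/p^j}=\lim_{m\to\infty}(q_i^{1/p^m}-1)^{p^{m-j}},\qquad q_i^{1/p^j}=\lim_{m\to\infty}(1+t_i^{1/p^m})^{p^{m-j}}.$$
Modulo $p$, both formulas read $q_i^{1/p^j}=1+t_i^{1/p^j}$. A compatible system of $p$-power roots in a $p$-adically complete ring is determined by its reduction modulo $p$. So the formulas are mutually inverse, and they identify $\widetilde B$ with the $(p,t)$-adic completion of $V_\infty[t^{1/p^\infty}]$.

Thus $\widetilde X$ is the increasing union of the affinoid perfectoid polydiscs
$$\widetilde X_m=\{|t_i|\leq r_m\},\qquad r_m=|p|^{1/p^m}.$$
Fix $S$ and put $L_m=H^0(\widetilde X_m\times S)$. This group consists of the series
$$\sum_{a\in\mathbb Z[1/p]_{\geq0}^d}c_at^a,\qquad c_a\in C(S,F_\infty),$$
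for which the numbers $\|c_a\|\,r_m^{|a|}$ are at most $1$ and tend to $0$. Here $|a|=\sum a_i$. A series lies in every $L_m$ exactly when $\|c_a\|\leq1$ for all $a$ and $c_a\to0$ on each bounded set of exponents. In other words,
$$H^0(\widetilde X\times S)=\bigcap_mL_m=C(S,\widetilde B).$$

For $i>0$ we use the exact sequences
$$0\to{\varprojlim}^1H^{i-1}(\widetilde X_m\times S)\to H^i(\widetilde X\times S)\to\varprojlim H^i(\widetilde X_m\times S)\to0.$$
By Theorem 3.2.1, it remains only to show that $p$ kills $\varprojlim^1L_m$.

Given $f_m\in L_m$ for $m\geq0$, write $pf_m=f_m'+f_m''$, where $f_m'$ collects the terms with $|a|\leq p^m$. The coefficients of $f'_m$ have norm at most $|p|\,r_m^{-p^m}=1$, so $f_m'$ lies in every $L_j$. For $j\leq m$, the norm of $f_m''$ on $\widetilde X_j\times S$ is at most
$$|p|\,(r_j/r_m)^{p^m}=|p|^{p^{m-j}}.$$
Hence the series
$$g_j=\sum_{m\geq j}f_m''-\sum_{m<j}f_m'$$
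converges in $L_j$. It satisfies $g_j-g_{j+1}=pf_j$, as required. ∎

### 6.2. Drinfeld's symmetric space

Let $\mathrm{BT}$ be the Bruhat–Tits building of $\mathrm{PGL}_n(\mathbb Q_p)$. It is a contractible simplicial complex with finitely many $\mathrm{GL}_n(\mathbb Q_p)$-orbits of simplices. Deligne's model of $\mathcal H$ is a formal scheme $\mathfrak H$ over $\mathbb Z_p$ with an action of $\mathrm{GL}_n(\mathbb Q_p)$. It has the following properties; see [Mus78], [RZ96, Ch. 3] and [Ito05, §§4, 6].

**(a)** It is covered by affine opens $\mathfrak U_\tau$, indexed equivariantly by the simplices of $\mathrm{BT}$. They satisfy $\mathfrak U_\tau\cap\mathfrak U_{\tau'}=\mathfrak U_{\tau\cap\tau'}$, with $\mathfrak U_\emptyset=\emptyset$. Each is isomorphic to a principal open subset of $\operatorname{Spf}\mathbb Z_p\langle z_0,\dots,z_d\rangle/(z_0\cdots z_d-p)$.

**(b)** The special fiber $\mathfrak H_s$ has strict normal crossings, with dual complex $\mathrm{BT}$. The closed stratum $Z_\tau$ attached to a simplex is a product of varieties, each obtained from a projective space over $\mathbb F_p$ by successive blow-ups along smooth centers.

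The next lemma is Grosse-Klönne's acyclicity theorem [GK05] for the structure sheaf, with coefficients added. We recall the argument, which also appears in [BSSW, §6.2].

**Lemma 6.2.1.** *For every $\mathbb F_p$-vector space $E$, the cohomology $H^*(\mathfrak H_s,\mathcal O\otimes E)$ is $E$, concentrated in degree $0$.*

*Proof.* By (b), we have $H^*(Z_\tau,\mathcal O\otimes E)=E$, since smooth blow-ups do not change the cohomology of $\mathcal O$. The normal crossings condition gives a resolution
$$0\to\mathcal O_{\mathfrak H_s}\otimes E\to\prod_{\dim\tau=0}(\mathcal O_{Z_\tau}\otimes E)\to\prod_{\dim\tau=1}(\mathcal O_{Z_\tau}\otimes E)\to\cdots,$$
in which the products are locally finite. So the cohomology in question is the simplicial cohomology of $\mathrm{BT}$ with coefficients in $E$, and $\mathrm{BT}$ is contractible. ∎

**Proposition 6.2.2.** *The pair $(\mathcal H,V)$ is good.*

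*Proof.* Put $B_\tau=\mathcal O(\mathfrak U_\tau)\widehat\otimes_{\mathbb Z_p}V$, and let $U_\tau\subset\mathcal H$ be its generic fiber. By (a), $U_\tau$ is a rational subset of the locus $|z_1\cdots z_d|\geq|p|$ in the closed unit polydisc. The substitution $q_i=1+pz_i$ identifies this polydisc with a rational subset of $\mathbb T$. So $(U_\tau,B_\tau)$ is good, by Proposition 5.2.2.

Fix $S$. Let $Z_\bullet$ be the Čech nerve of $\coprod_\tau U_\tau\times S\to\mathcal H\times S$, and put
$$M^a=\prod_{\tau_0,\dots,\tau_a}C(S,B_{\tau_0\cap\dots\cap\tau_a}).$$
The map $M^a[\varepsilon]\to H^*(Z_a)$ is a product of isogenies. Its factors fall into finitely many isomorphism classes, because $\mathrm{GL}_n(\mathbb Q_p)$ has finitely many orbits on the pairs $(U_\tau,B_\tau)$. So the product is itself an isogeny. By Lemma 5.1.1, $H^*(M^\bullet)[\varepsilon]\to H^*(\mathcal H\times S)$ is an isogeny.

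Finally, consider the augmented complex $C(S,V)\to M^\bullet$. Its terms are $p$-adically complete and torsion-free. Modulo $p$, it is the augmented Čech complex of $\mathcal O\otimes C(S,V/p)$ for an affine cover of $\mathfrak H_s$ with affine intersections. This is exact by Lemma 6.2.1. Hence $H^*(M^\bullet)=C(S,V)$, concentrated in degree $0$. ∎

Propositions 6.1.1 and 6.2.2 together prove Theorem C.

### 6.3. Conclusion of the proof

Theorem C, Corollary 5.1.3 and (3.3.2) give $V$-linear isogenies
$$H^*(\mathbb S_n,A\otimes_WV)[\varepsilon]\longrightarrow H^*(X/\!/\mathbb S_n)\longleftarrow H^*(\mathrm{GL}_n(\mathbb Z_p),V)[\varepsilon].$$
By Lemma 3.1.3, the right side is finitely generated in each degree. It follows that, in each degree, the left side has negligible torsion and has the same finite rank as the right side.

By Proposition 2.1.2, the left side is
$$H^*(\mathbb S_n,V)[\varepsilon]\ \oplus\ \big(H^*(\mathbb S_n,A^c)\otimes_WV\big)[\varepsilon].$$
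Lemma 3.1.3 shows that the first summand already has the same rank as the right side in every degree. So the second summand is torsion, and therefore negligible in each degree. Since $V$ is finite free over $W$, each $H^s(\mathbb S_n,A^c)$ is negligible.

The bound can be taken independent of $s$. Indeed, $\mathbb S_n$ has an open subgroup of cohomological dimension $n^2$ [Laz65, Ch. V]. By (3.1.1) and corestriction, the index of this subgroup kills $H^s(\mathbb S_n,A^c)$ for all $s>n^2+1$.

Now apply Lemma 3.1.2 to the complete module $A^c\cong A/W$. We find that a single power of $p$ kills every $H^s(\mathbb G_n,A^c)$. Since
$$H^s(\mathbb G_n,A)=H^s(\mathbb G_n,W)\oplus H^s(\mathbb G_n,A^c),$$
this proves Theorem B. Theorem A follows by §2.2. ∎
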